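\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\weakto}{\rightharpoonup}

\title{An elementary construction of attractors\\ for non convex gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Rossi, Segatti \& Stefanelli} gave conditions under which the gradient
flow of a non convex functional on a Hilbert space is a \emph{generalized
semiflow} with a Lyapunov stable global attractor. We give a short proof of
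their result, existence of solutions included, using only textbook analysis.
It needs no Young measures, no variational interpolants, no Helly theorem and
no abstract criterion for attractors.
\end{abstract}

\section{Introduction}

This note is concerned with the dynamics of the gradient flow
\begin{equation}\label{GF}\tag{GF}
u'+\partial_s\phi(u)\ni0\quad\text{a.e.\ in }(0,+\infty)
\end{equation}
in a real separable Hilbert space $(\HH,\la\cdot,\cdot\ra,|\cdot|)$.
Throughout, $\phi:\HH\to(-\infty,+\infty]$ is proper and lower semicontinuous,
and $\partial_s\phi$ is its strong limiting subdifferential. No convexity is
assumed, so one initial datum may have several solutions. The phase space is
\begin{equation}\label{X}
X:=\{v\in\HH:\phi(v)<+\infty\},\qquad d_X(v,w):=|v-w|+|\phi(v)-\phi(w)|.
\end{equation}

The two main theorems of \textsc{Rossi, Segatti \& Stefanelli}
\cite[Section~3]{RSS08} assert that the solutions of \eqref{GF} form a
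generalized semiflow on $X$, and that this semiflow has a Lyapunov stable
attractor. Their proof takes the existence of solutions from
\textsc{Rossi \& Savar\'e} \cite{RS06}, where it is obtained from Minimizing
Movements, De Giorgi's variational interpolants and Young measures. Upper
semicontinuity with respect to the data comes from a compactness theorem and a
chain rule for Young measures in the weak topology, again from \cite{RS06}.
Compactness of the semiflow requires Helly's theorem and a second run of the
Young measure argument. The attractor and its stability are then supplied by
three theorems of \textsc{Ball} \cite{Ball97}.

The closest later work is the metric theory \cite{RSS11} of the same authors.
It deals with curves of maximal slope, assumes that a relaxed slope is a strong
upper gradient, and still relies on Minimizing Movements and on Ball's theory.
The existence method of \cite{RS06} was extended to doubly nonlinear equations
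in \cite{MRS13}. Recent existence proofs without time discretization are due to
\textsc{Pinzi, Riva \& Savar\'e} \cite{PRS26}, by the superposition principle
and minimax duality, and to \textsc{Gobbino \& Quattrocchi} \cite{GQ26}, by
elliptic regularization.

We prove the two theorems (Theorems \ref{t:1} and \ref{t:2} below) without
using any of these results. The proof rests on three observations.
\begin{enumerate}
\item If one moves only a small fraction of the way towards a proximal point,
expanding a square gives an almost sharp energy inequality. Exact solutions
satisfy the same inequality. Hence a single passage to the limit yields both
existence and upper semicontinuity. Compactness follows by restarting each
trajectory at a time when its speed is controlled.
\item This passage to the limit needs just one measurable weak cluster point of
the velocities, and an explicit formula provides it. The chain rule and the
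Cauchy--Schwarz inequality then force the velocities to converge strongly.
\item On every $\omega$-limit set the energy is largest at a rest point.
Therefore the union of these sets is bounded, and it is its own $\omega$-limit.
No absorbing set has to be constructed.
\end{enumerate}

The ingredients have precedents. A relaxed proximal step is an explicit
gradient step for the Moreau envelope, a familiar fact in optimization (see,
e.g., \cite{DD19}), and Moreau envelopes are a classical route to gradient flows
\cite{Brezis73,MT06}. \textsc{Bressan, Cellina \& Colombo} \cite{BCC89} used a
chain rule to prove strong convergence of the derivatives of Euler polygons for
concave energies. Closing an energy inequality by lower semicontinuity and
Cauchy--Schwarz is the basic device in the theory of curves of maximal slope
\cite{DMT80,AGS05,SS04}. Lemma \ref{l:cluster} is a weak-topology version of the
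measurable subsequence lemma of \textsc{Kabanov \& Stricker} \cite{KS01}. The
third observation is in the spirit of the classical theory of gradient systems
\cite{Hale88}, and the short arguments for $\omega$-limits and for stability
follow those of \cite{Ball97}. What is offered here is the combination of these
ideas into a direct and complete proof.

We also prove the energy identity for \emph{every} solution (Lemma
\ref{l:energy}). It is used in this generality in \cite{RSS08}, although the
chain rule gives it directly only when the energy is known to be locally
bounded. Finally, two requirements are left implicit in \cite{RSS08}: solutions
must stay in the phase space, and an attractor in a region $\cD$ must lie in
$\cD$. We state both explicitly. Remarks \ref{r:X} and \ref{r:D} show that the
theorems are false without them.

\paragraph{Plan of the paper.} Section \ref{s:prel} fixes the assumptions and
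the terminology. The theorems are stated in Section \ref{s:main} and proved in
Sections \ref{s:p1} and \ref{s:p2}.

\section{Preliminary results}\label{s:prel}

\subsection{Limiting subdifferentials and the chain rule}

For $v\in X$, the \emph{Fr\'echet subdifferential} $\partial\phi(v)$ consists of
the vectors $\xi\in\HH$ such that
\[
\phi(w)\ge\phi(v)+\la\xi,w-v\ra+o(|w-v|)\quad\text{as }w\to v\text{ in }\HH.
\]
The graph of the \emph{strong limiting subdifferential} $\partial_s\phi$ is the
closure of the graph of $\partial\phi$ in $X\times\HH$, where $X$ carries the
metric \eqref{X}. The \emph{weak limiting subdifferential}
$\partial_\ell\phi(v)$ consists of the weak limits of sequences
$\xi_n\in\partial\phi(v_n)$ with $v_n\to v$ in $\HH$ and
$\sup_n\phi(v_n)<+\infty$. Thus
$\partial\phi\subset\partial_s\phi\subset\partial_\ell\phi$, and
\begin{equation}\label{weakcl}
\xi_n\in\partial_s\phi(v_n),\quad v_n\to v,\quad\xi_n\weakto\xi\text{ in }\HH,
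\quad\sup_n\phi(v_n)<+\infty\quad\Longrightarrow\quad\xi\in\partial_\ell\phi(v).
\end{equation}
To see \eqref{weakcl}, replace $(v_n,\xi_n)$ by a point of the graph of
$\partial\phi$ within distance $1/n$ in $X\times\HH$.

The basic assumptions of \cite{RSS08} are
\begin{equation}\label{comp}\tag{\textsc{comp}}
\text{for some $\kappa\ge0$, the sublevels of $\phi+\kappa|\cdot|^2$ are compact
in $\HH$,}
\end{equation}
and
\begin{equation}\label{chain}\tag{\textsc{chain}}
\begin{gathered}
\text{whenever $v\in H^1(a,b;\HH)$ has $\phi\circ v$ bounded, and
$\xi\in L^2(a,b;\HH)$}\\
\text{satisfies $\xi\in\partial_\ell\phi(v)$ a.e., the function $\phi\circ v$ is}\\
\text{absolutely continuous, with $(\phi\circ v)'=\la\xi,v'\ra$ a.e.}
\end{gathered}
\end{equation}
By \eqref{comp}, any set on which $|\cdot|$ and $\phi$ are bounded above is
relatively compact in $\HH$. In \eqref{chain}, absolute continuity holds on the
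closed interval $[a,b]$, as one sees by extending $v$ and $\xi$ by even
reflection across the endpoints.

\subsection{Generalized semiflows}

We need only definitions from \cite{Ball97}. A family $\cS$ of maps
$[0,+\infty)\to X$ is a \emph{generalized semiflow} if it has the following
properties.
\begin{description}
\item[(H1)] Every point of $X$ is the initial value of some $u\in\cS$.
\item[(H2)] If $u\in\cS$ and $\tau\ge0$, then $u(\tau+\cdot)\in\cS$.
\item[(H3)] If $u,w\in\cS$ and $w(0)=u(\tau)$, then the map equal to $u$ on
$[0,\tau]$ and to $w(\cdot-\tau)$ afterwards is in $\cS$.
\item[(H4)] If $u_n\in\cS$ and $u_n(0)\to u_0$ in $X$, then a subsequence
converges pointwise in $X$ to some $u\in\cS$ with $u(0)=u_0$.
\end{description}
Property \textbf{(C4)} is (H4) with uniform convergence on compact subsets of
$[0,+\infty)$.

For $B\subset X$ let $T(t)B:=\{u(t):u\in\cS,\ u(0)\in B\}$. By (H2) and (H3),
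$T(s)T(t)=T(s+t)$. The \emph{$\omega$-limit} of a bounded set $B$ is
\[
\omega(B):=\bigcap_{\tau\ge1}\overline{\bigcup_{t\ge\tau}T(t)B},
\]
with closures taken in $X$. Equivalently, it is the set of limits in $X$ of
sequences $u_n(t_n)$ with $u_n\in\cS$, $u_n(0)\in B$ and $t_n\to+\infty$.

Write $e(B,A):=\sup_{x\in B}d_X(x,A)$. The set $A$ \emph{attracts} $B$ if
$e(T(t)B,A)\to0$ as $t\to+\infty$, and it is \emph{invariant} if $T(t)A=A$ for
all $t\ge0$. An \emph{attractor in $\cD\subset X$} is a compact invariant subset
$A$ of $\cD$ which attracts every bounded subset of $\cD$. It is \emph{Lyapunov
stable} if for each $\eps>0$ there is $\delta>0$ such that $B\subset\cD$ and
$e(B,A)\le\delta$ imply $e(T(t)B,A)\le\eps$ for all $t\ge0$. For $\cD=X$ one
speaks of the \emph{global attractor}.

\section{Main results}\label{s:main}

\begin{definition}\label{d:S}
From now on, $\cS$ is the set of all maps $u:[0,+\infty)\to X$ which belong to
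$H^1(0,T;\HH)$ for every $T>0$ and satisfy \eqref{GF}. Its set of \emph{rest
points} is $Z:=\{v\in X:0\in\partial_s\phi(v)\}$.
\end{definition}

\begin{theorem}[Generalized semiflow]\label{t:1}
Assume \eqref{comp}, \eqref{chain} and, for some $K_1,K_2\ge0$,
\begin{equation}\label{low}
\phi(v)\ge-K_1|v|-K_2\quad\forall v\in\HH.
\end{equation}
Then $\cS$ is a generalized semiflow on $X$ with property \textup{(C4)}, and
every $u\in\cS$ is continuous from $[0,+\infty)$ to $X$.
\end{theorem}

The attractor requires one more hypothesis:
\begin{equation}\label{cont}\tag{\textsc{cont}}
v_n\to v\text{ in }\HH,\quad\xi_n\in\partial_\ell\phi(v_n),\quad
\sup_n\max\{|\xi_n|,\phi(v_n)\}<+\infty
\quad\Longrightarrow\quad\phi(v_n)\to\phi(v).
\end{equation}

\begin{theorem}[Global attractor]\label{t:2}
Assume \eqref{comp}, \eqref{chain}, \eqref{cont} and
\begin{equation}\label{coer}
\phi(v)\to+\infty\quad\text{as }|v|\to+\infty.
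\end{equation}
Let $\cD\subset X$ be non-empty, with $T(t)\cD\subset\cD$ for all $t\ge0$ and
with $Z\cap\cD$ bounded in $X$. Set
\[
A:=\bigcup\{\omega(B):B\subset\cD\text{ bounded}\}.
\]
If $\cD$ is closed in $X$, or more generally if $A\subset\cD$, then $A$ is the
unique attractor of $\cS$ in $\cD$, and it is Lyapunov stable.
\end{theorem}

The next two remarks compare these statements with those printed in
\cite{RSS08}. They are not used in the proofs.

\begin{remark}\label{r:X}
Solutions are introduced in \cite{RSS08} as $\HH$-valued maps. To form a
semiflow on $X$ they must be $X$-valued, and this is not automatic. Let $\HH=\R$
and let $C_1,C_2,\dots$ be disjoint compact sets of irrational numbers whose
union has full measure. Put $\phi(x):=x^2/2+k$ on $C_k$ and $\phi:=+\infty$
elsewhere. The sublevels of $\phi$ are compact and totally disconnected, and
$\phi$ is continuous on each of them, so all the assumptions on $\phi$ hold.
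Since $x\in\partial\phi(x)$ for every $x\in X$, the curve $t\mapsto e^{-t}x$
satisfies \eqref{GF}. However, it leaves $X$.
\end{remark}

\begin{remark}\label{r:D}
The inclusion $A\subset\cD$ is part of the assertion that $A$ is an attractor
in $\cD$. Hence Theorem \ref{t:2} covers every $\cD$ for which the conclusion
stated in \cite{RSS08} is true. The inclusion does not follow from the other
hypotheses. Take $\HH=\R$, $\phi(x):=\int_0^xr\sin^2r\,dr$ and
$\cD:=\R\setminus\pi\mathbb Z$. This set is invariant and has no rest points.
Each point of $\pi\mathbb Z$ is the limit of a trajectory in $\cD$, so no
compact set attracts all points of $\cD$. The regions used in the applications
of \cite{RSS08} are all closed.
\end{remark}

\paragraph{A measurable weak cluster point.} The following lemma takes the place
of Young measures. It selects the cluster point which is smallest in a
lexicographic order.

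\begin{lemma}\label{l:cluster}
Let $\xi_n:(0,+\infty)\to\HH$ be measurable, with
$a_0(t):=\liminf_n|\xi_n(t)|<+\infty$ a.e. Then there is a measurable
$\xi:(0,+\infty)\to\HH$ such that, for a.e.\ $t$, we have $|\xi(t)|\le a_0(t)$
and some subsequence of $\xi_n(t)$, depending on $t$, converges weakly to
$\xi(t)$.
\end{lemma}

\begin{proof}
Let $(e_k)_{k\ge1}$ be an orthonormal basis, padded with zeros if
$\dim\HH<\infty$. Put $f_{0,n}:=|\xi_n|$ and $f_{k,n}:=\la\xi_n,e_k\ra$. Where
$a_0(t)<+\infty$, define recursively for $k\ge1$
\[
a_k(t):=\lim_{m\to\infty}\ \inf\Big\{f_{k,n}(t):\ n\ge m,\
|f_{j,n}(t)-a_j(t)|<\tfrac1m\ \text{ for }0\le j<k\Big\}.
\]
We claim that $(a_0,\dots,a_k)(t)$ is a cluster point of the sequence
$(f_{0,n},\dots,f_{k,n})(t)$. This is clear for $k=0$. If it holds for $k-1$,
the sets in braces are non-empty. They decrease with $m$, and their elements
have modulus at most $a_0(t)+1$. So $a_k(t)$ is well defined and finite, and
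indices $n$ attaining the $m$-th infimum within $1/m$ prove the claim for $k$.
Each $a_k$ is measurable, being defined by countable infima and limits.

For fixed $t$, choose $n_1<n_2<\cdots$ with $|f_{j,n_k}(t)-a_j(t)|<1/k$ for
$0\le j\le k$. The norms of $\xi_{n_k}(t)$ tend to $a_0(t)$ and their
coordinates tend to $a_j(t)$. Hence
$\xi_{n_k}(t)\weakto\xi(t):=\sum_{j\ge1}a_j(t)e_j$, and $|\xi(t)|\le a_0(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:1}}\label{s:p1}

We write $\|\cdot\|_t$ for the norm of $L^2(0,t;\HH)$.

\paragraph{Energy identity.} For solutions with locally bounded energy, the next
lemma is just \eqref{chain}. Its proof shows that there are no other solutions.

\begin{lemma}\label{l:energy}
Every $u\in\cS$ satisfies
\begin{equation}\label{energy}
\|u'\|_t^2+\phi(u(t))=\phi(u(0))\quad\forall t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side $E(t)$ is finite and lower semicontinuous. By \eqref{chain}
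with $\xi=-u'$, it is constant on each compact interval on which it is bounded.

Suppose that $E$ is non-constant, hence unbounded above, on a compact interval
$I$, and let $M>\min_IE$. Then $\{t\in I:E(t)>M\}$ is a non-empty, proper,
relatively open subset of $I$. Any of its components $J$ has an endpoint at
which $E\le M$. So $E$ is non-constant on $\overline J$, hence unbounded on
$\overline J$, hence unbounded on $J$. Therefore $J$ contains a compact interval
on which $E$ is non-constant and larger than $M$. Repeating this with
$M\to+\infty$ gives nested compact intervals, and $E=+\infty$ at a common point.
This is impossible.
\end{proof}

\paragraph{Approximate solutions.} Let $0<\eps\le1/2$. An
\emph{$\eps$-solution} is a pair $(u,v)$, with $u\in H^1(0,T;\HH)$ for all
$T>0$, $u(0)\in X$ and $v:[0,+\infty)\to X$, such that
$-u'\in\partial_s\phi(v)$ a.e.\ and
\begin{equation}\label{approx}
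(1-\eps)\|u'\|_t^2+\phi(v(t))+\frac{|u(t)-v(t)|^2}{2\eps}\le\phi(u(0))
\quad\forall t\ge0.
\end{equation}
If $u\in\cS$, then $(u,u)$ is an $\eps$-solution for every $\eps$, by
\eqref{energy}.

\begin{lemma}\label{l:scheme}
For every $u_0\in X$ and $0<\eps\le1/2$ there is an $\eps$-solution with
$u(0)=u_0$.
\end{lemma}

\begin{proof}
Let $\Phi(y,w):=\phi(w)+|y-w|^2/(2\eps)$. By \eqref{low} and \eqref{comp},
$\Phi(y,\cdot)$ has compact sublevels, so it has a minimizer $w$. Minimality
reads
\[
\phi(z)\ge\phi(w)+\Big\la\frac{y-w}{\eps},z-w\Big\ra-\frac{|z-w|^2}{2\eps}
\quad\forall z\in\HH,
\]
so that $(y-w)/\eps\in\partial\phi(w)$.

Set $t_k:=k\eps^2$ and $u(0):=u_0$. Given $u(t_k)$, choose a minimizer $w_k$ of
$\Phi(u(t_k),\cdot)$, let $\xi_k:=(u(t_k)-w_k)/\eps$, and define
\[
u(t_k+s):=u(t_k)-s\xi_k\quad\text{for }0\le s\le\eps^2,
\qquad v:=w_k\quad\text{on }[t_k,t_{k+1}).
\]
Then $-u'\in\partial\phi(v)$ a.e. Since $u(t_k+s)-w_k=(\eps-s)\xi_k$, we have
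\begin{equation}\label{square}
\Phi(u(t_k),w_k)-\Phi(u(t_k+s),w_k)=\Big(1-\frac{s}{2\eps}\Big)s|\xi_k|^2
\ge(1-\eps)\int_{t_k}^{t_k+s}|u'|^2\,dr.
\end{equation}
By minimality, $\Phi(u(t_{k+1}),w_{k+1})\le\Phi(u(t_{k+1}),w_k)$ and
$\Phi(u_0,w_0)\le\phi(u_0)$. Adding up these inequalities gives \eqref{approx}.
\end{proof}

The implicit Euler scheme would take the full step $s=\eps$, for which the
factor in \eqref{square} is only $1/2$. Variational interpolants serve to
recover the missing half. Stopping at $s=\eps^2$ makes them unnecessary.

\begin{proposition}\label{p:limit}
Let $(u_n,v_n)$ be $\eps_n$-solutions, with $\eps_n\to0$ and $u_n(0)\to u_0$ in
$X$. Then there are $u\in\cS$ with $u(0)=u_0$ and a subsequence along which
$u_n\to u$ strongly in $H^1(0,T;\HH)$ for every $T>0$.
\end{proposition}

\begin{proof}
\textbf{A priori estimates.} For $t\le T$ put $p:=\|u_n'\|_t$ and
$q:=|u_n(t)-v_n(t)|/\sqrt{\eps_n}$. Then
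$|v_n(t)|\le|u_n(0)|+\sqrt T\,p+q$, so \eqref{approx} and \eqref{low} give
\[
p^2+q^2\le C_T(1+p+q),
\]
with $C_T$ independent of $n$ and $t$. Hence $p$, $q$ and $|v_n(t)|$ are bounded
uniformly in $n$ and $t\le T$. Also $\phi(v_n(t))\le\phi(u_n(0))$. By
\eqref{comp}, the points $v_n(t)$ with $t\le T$ lie in a compact subset of
$\HH$. Moreover $u_n(t)-v_n(t)\to0$, and the $u_n$ are uniformly H\"older
continuous on $[0,T]$. By the Arzel\`a--Ascoli theorem and a diagonal
extraction, there is a limit $u$ such that, for every $T>0$,
\[
u_n\to u,\ \ v_n\to u\ \text{ in $\HH$, uniformly on }[0,T],
\qquad u_n'\weakto u'\ \text{ in }L^2(0,T;\HH).
\]
In particular $u(0)=u_0$ and
\begin{equation}\label{lsc}
\phi(u(t))\le\liminf_n\phi(v_n(t))\le\phi(u_0)\quad\forall t\ge0.
\end{equation}
So $u$ is $X$-valued, and $\phi\circ u$ is locally bounded in view of
\eqref{low}.

\smallskip\noindent
\textbf{Passage to the limit.} Fix $t>0$ and let $L:=\limsup_n\|u_n'\|_t$. Weak
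convergence gives $\|u'\|_t\le L$. By Fatou's lemma, $\liminf_n|u_n'|$ is finite
a.e.\ in $(0,+\infty)$, and its norm in $L^2(0,t)$ is at most $L$. Lemma
\ref{l:cluster}, applied to $-u_n'$, therefore yields a function $\xi$ with
$\|\xi\|_t\le L$. By \eqref{weakcl}, $\xi\in\partial_\ell\phi(u)$ a.e. Using
\eqref{approx} with \eqref{lsc}, then \eqref{chain}, then the Cauchy--Schwarz
inequality, we obtain
\begin{equation}\label{key}
L^2\le\phi(u_0)-\phi(u(t))=-\int_0^t\la\xi,u'\ra\,dr\le L\,\|u'\|_t\le L^2.
\end{equation}
All terms in \eqref{key} are thus equal, and $\|u'\|_t=L$ (if $L=0$, this
follows from $\|u'\|_t\le L$). Hence $u_n'\to u'$ strongly in $L^2(0,t;\HH)$.
Going back to \eqref{approx}, we find
\[
\limsup_n\phi(v_n(t))\le\phi(u_0)-L^2=\phi(u(t)).
\]
Together with \eqref{lsc}, this gives $v_n(t)\to u(t)$ in $X$.

Since $t$ was arbitrary, $u_n'\to u'$ a.e.\ in $(0,+\infty)$ along a further
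subsequence. The graph of $\partial_s\phi$ is closed in $X\times\HH$ by
definition. We conclude that $-u'\in\partial_s\phi(u)$ a.e., that is, $u\in\cS$.
\end{proof}

\paragraph{Conclusion of the proof.} Properties (H2) and (H3) are immediate from
Definition \ref{d:S}, and continuity in $X$ follows from \eqref{energy}. Lemma
\ref{l:scheme} and Proposition \ref{p:limit} give (H1). Finally, let $u_n\in\cS$
with $u_n(0)\to u_0$ in $X$. Proposition \ref{p:limit}, applied to the pairs
$(u_n,u_n)$, gives a subsequence converging in every $H^1(0,T;\HH)$ to some
$u\in\cS$ with $u(0)=u_0$. Then $u_n\to u$ in $\HH$ and
\[
\phi(u_n(t))=\phi(u_n(0))-\|u_n'\|_t^2\ \longrightarrow\
\phi(u_0)-\|u'\|_t^2=\phi(u(t)),
\]
both uniformly on $[0,T]$. This is (C4), which contains (H4). \qed

\subsection{Proof of Theorem \ref{t:2}}\label{s:p2}

By \eqref{coer} and \eqref{comp}, the sublevels of $\phi$ are compact in $\HH$.
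Hence $\phi$ is bounded below, and Theorem \ref{t:1} applies. Moreover, a subset
of $X$ is bounded if and only if $\phi$ is bounded above on it. If $\cD$ is
closed, then $A\subset\cD$ because $T(t)\cD\subset\cD$. So we assume only that
$A\subset\cD$.

\paragraph{Compactness.} We show that $T(1)B$ is relatively compact in $X$ for
every bounded $B$. Let $u_n\in\cS$ with $u_n(0)\in B$. By \eqref{energy},
$\int_0^1|u_n'|^2\,dr\le C:=\sup_B\phi-\inf\phi$. So there are times
$s_n\in(0,1)$ at which
\[
-u_n'(s_n)\in\partial_s\phi(u_n(s_n)),\qquad|u_n'(s_n)|^2\le C,
\qquad\phi(u_n(s_n))\le\sup_B\phi.
\]
Along a subsequence, $s_n\to s$ and $u_n(s_n)$ converges in $\HH$, hence in $X$
by \eqref{cont}. By (C4), a further subsequence of $u_n(s_n+\cdot)$ converges in
$X$, uniformly on $[0,1]$, to some $w\in\cS$. Since $w$ is continuous,
$u_n(1)\to w(1-s)$ in $X$.

\paragraph{The $\omega$-limit sets.} Let $B$ be non-empty and bounded, and let
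$B'$ be a sublevel of $\phi$ containing it. The energy does not increase along
solutions, so $T(t)B\subset T(1)B'$ for all $t\ge1$. Thus $\omega(B)$ is the
intersection of a decreasing family of non-empty compact sets, and these sets
eventually lie in any given neighbourhood of their intersection. Hence
$\omega(B)$ is non-empty, compact, and attracts $B$. Furthermore,
\begin{equation}\label{back}
\omega(B)\subset T(t)\,\omega(B)\quad\forall t\ge0.
\end{equation}
Indeed, let $u_n(t_n)\to x$ with $u_n(0)\in B$ and $t_n\to+\infty$. Along a
subsequence, $u_n(t_n-t)$ converges to some $y\in\omega(B)$. Property (H4),
applied to $u_n(t_n-t+\cdot)$, gives $w\in\cS$ with $w(0)=y$ and $w(t)=x$.

\paragraph{Boundedness of $A$.} Let $B\subset\cD$ be non-empty and bounded. As
$\phi$ is continuous on $X$, it has a maximum point $x$ on $\omega(B)$. By
\eqref{back}, $x=w(1)$ for some $w\in\cS$ with $w(0)\in\omega(B)$. Then
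\[
\int_0^1|w'|^2\,dr=\phi(w(0))-\phi(x)\le0.
\]
So $w\equiv x$ on $[0,1]$, and \eqref{GF} gives $x\in Z$. Also
$x\in A\subset\cD$. It follows that
$\sup_A\phi\le\sup_{Z\cap\cD}\phi<+\infty$, and $A$ is bounded.

\paragraph{Existence and uniqueness of the attractor.} By \eqref{back},
$A\subset T(t)A$ for all $t\ge0$. Given $s\ge0$, we get
$T(s)A\subset T(s+t)A$ for all $t\ge0$, and so $T(s)A\subset\omega(A)$. Since $A$
is itself a bounded subset of $\cD$, its definition gives $\omega(A)\subset A$.
Altogether,
\[
A\subset T(s)A\subset\omega(A)\subset A\quad\forall s\ge0.
\]
Thus $A=\omega(A)$ is compact and invariant. It attracts each bounded
$B\subset\cD$, because it contains $\omega(B)$. If $A'$ is another attractor in
$\cD$, then $e(A',A)=e(T(t)A',A)\to0$, so $A'\subset A$. By symmetry, $A'=A$.

\paragraph{Lyapunov stability.} If stability fails, there are $\eps>0$,
$u_n\in\cS$ and $t_n\ge0$ such that
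\[
u_n(0)\in\cD,\qquad d_X(u_n(0),A)\to0,\qquad d_X(u_n(t_n),A)>\eps.
\]
The points $u_n(0)$ form a bounded subset of $\cD$, which $A$ attracts, so the
times $t_n$ are bounded. Along a subsequence, $t_n\to t$ and $u_n(0)$ converges
to a point of $A$. By (C4), a further subsequence of $u_n$ converges locally
uniformly to some $w\in\cS$ with $w(0)\in A$. Then
$u_n(t_n)\to w(t)\in T(t)A=A$, a contradiction. \qed

\end{document}
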